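\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\degs}{\deg^{\mathrm{sym}}_{\mathrm{exp}}}

\begin{document}

\title{Sturm Comparison and the Cohomogeneity One Expander Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the $\mathrm{SO}(3)\times\mathrm{SO}(2)$-invariant gradient expanding Ricci solitons on $S^1\times\R^3$ and $S^2\times\R^2$. Rajan proved that the map sending such a soliton to its asymptotic cone is proper, with degree $1$ for the first topology and $0$ for the second. We give a short proof that uses only ordinary differential equations. One Sturm comparison traps each slope of the cone between an increasing and a decreasing function. This yields conicality, continuity, and explicit bounds for the initial conditions in terms of the cone, from which the degrees follow.
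\end{abstract}

\tableofcontents

\section{Introduction}

A Ricci flow in dimension $4$ can develop a conical singularity, and an expanding soliton asymptotic to the cone is a candidate for continuing the flow. To produce such solitons, Bamler and Chen \cite{BC23} introduced the \textbf{expander degree}, a signed count of the gradient expanders that come out of a cone of non-negative scalar curvature. Rajan \cite{Raj25} defined a version for solitons with $\mathrm{SO}(3)\times\mathrm{SO}(2)$ symmetry, with no sign condition on the scalar curvature. He called it the \textbf{cohomogeneity one expander degree} $\degs$ and computed it for two topologies.

We give a new proof of his two theorems. In each, the existence of the degree is part of the assertion.

\begin{thm}\label{thm:main1}
$\degs(S^1\times\mathbb{D}^3)=1$.
\end{thm}

\begin{thm}\label{thm:main2}
$\degs(S^2\times\mathbb{D}^2)=0$.
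\end{thm}

The solitons in question solve $\mathrm{Ric}_g+\nabla^2f+g=0$, with $f=f(r)$ and
\begin{equation}\label{eq:metric}
g=dr^2+a(r)^2g_{S^1}+b(r)^2g_{S^2}.
\end{equation}
They have two parameters. The first is the radius of the singular orbit, which is $a_0=a(0)>0$ on $S^1\times\R^3$ and $b_0=b(0)>0$ on $S^2\times\R^2$. The second is $f_0=f''(0)<0$. Our argument also reproves the following result of \cite{BDGW15,Win21,NW24}, in the form given in \cite{Raj25}.

\begin{thm}\label{thm:family}
For either topology, each choice of the parameters determines a complete gradient expanding Ricci soliton. The derivatives $a'$ and $b'$ have finite positive limits $a'_\infty$ and $b'_\infty$ as $r\to\infty$, and the soliton is asymptotic to the cone
\[
\gamma=ds^2+(a'_\infty s)^2g_{S^1}+(b'_\infty s)^2g_{S^2}.
\]
That is, $|\mathrm{Rm}|\leqslant C/r^2$ and $|\nabla f|\leqslant r+C$ for some $C$, and $\lambda^2g\to\gamma$ in the pointed Gromov--Hausdorff sense as $\lambda\to0$, with base point on the singular orbit.
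\end{thm}

Let $F$ be the map that sends the parameters to $(a'_\infty,b'_\infty)$. By definition, $\degs$ is the degree of $F$, and the main difficulty is to show that $F$ is continuous and proper. In \cite{Raj25}, continuity rests on uniform curvature estimates obtained by point picking and Cheeger--Gromov limits. Properness uses estimates from \cite{BC23}, a splitting theorem for steady solitons, a non-existence theorem for two-ended expanders, and an analysis of degenerations to Einstein and Ricci-flat metrics. Earlier, Nienhaus and Wink \cite{NW24} had shown that $F$ is onto for $S^1\times\R^3$, by studying the limits $f_0\to0$ and $f_0\to-\infty$ of a desingularized dynamical system.

The proof below takes no limits of solitons. Let $c=-3f_0$ on $S^1\times\R^3$ and $c=-2f_0$ on $S^2\times\R^2$. The four functions $\sqrt{c-2f}$, $a$, $\sqrt{1+b^2}$ and $-f'$ solve equations of the form $\Delta y-\langle\nabla f,\nabla y\rangle=Vy$, and their coefficients $V$ can be compared by inspection. Sturm comparison then leads to
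\begin{equation}\label{eq:intro}
\frac{a}{\sqrt{c-2f}}<a'_\infty<\frac{a}{-f'},\qquad\qquad
\frac{\sqrt{1+b^2}}{\sqrt{c-2f}}<b'_\infty<\frac{\sqrt{1+b^2}}{-f'}
\end{equation}
at every $r>0$. The bounds converge monotonically to the slopes as $r\to\infty$, which makes $F$ continuous. Properness comes from using \eqref{eq:intro} at the singular orbit and at one further place for each topology. On $S^2\times\R^2$, letting $r\to0$ also gives $a'_\infty<2(b'_\infty)^2$, so $F$ is not onto.

The new ingredients are \eqref{eq:intro} and the bounds derived from it in Section~\ref{sec:cones}. The closest precursor we know of is the proof of \cite[Lemma 4.6]{NW24}, where the ratio of a warping function to the weighted mean curvature of the orbits is shown to be monotone for large $r$. The equation for $f'$ and the inequality $-f'<\sqrt{c-2f}$ appear in the proofs of \cite[Lemmas 4.2 and 5.4]{Raj25}. The last topological steps, which use the scaling of $a$ for one topology and non-surjectivity for the other, follow \cite[Section 9]{Raj25}.

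In Sections~\ref{sec:eq} and~\ref{sec:id}, we record the equations and their conservation law. Section~\ref{sec:mon} contains the comparison. In Sections~\ref{sec:complete} and~\ref{sec:asym}, we prove \eqref{eq:intro} and Theorem~\ref{thm:family}. In Section~\ref{sec:cones}, we bound the parameters in terms of the cone, and in Section~\ref{sec:degree} we prove Theorems~\ref{thm:main1} and~\ref{thm:main2}. Appendix~\ref{sec:local} treats the initial value problem at the singular orbit.

\section{Soliton Equations and Boundary Conditions}\label{sec:eq}

The curvature operator of the metric \eqref{eq:metric} is diagonal, with eigenvalues
\begin{equation}\label{eq:curv}
-\frac{a''}{a},\qquad-\frac{b''}{b},\qquad-\frac{a'b'}{ab},\qquad\frac{1-(b')^2}{b^2};
\end{equation}
see \cite{Pet}. For $r>0$, the soliton equation is therefore the system
\begin{align}
f''&=\frac{a''}{a}+2\frac{b''}{b}-1,\label{eq:f}\\
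a''&=-2\frac{a'b'}{b}+a'f'+a,\label{eq:a}\\
b''&=\frac{1-(b')^2}{b}-\frac{a'b'}{a}+b'f'+b.\label{eq:b}
\end{align}
We require $f(0)=f'(0)=0$ and $f''(0)=f_0<0$. The remaining boundary conditions, and the constant $c>0$ that we use in place of $f_0$, are
\[
\begin{array}{llllll}
S^1\times\R^3:\quad&a(0)=a_0>0,&a'(0)=0,&b(0)=0,&b'(0)=1,\quad&c=-3f_0;\\[3pt]
S^2\times\R^2:&a(0)=0,&a'(0)=1,&b(0)=b_0>0,&b'(0)=0,&c=-2f_0.
\end{array}
\]

\begin{lem}\label{lem:local}
For each choice of the parameters, this problem has a unique smooth solution near $r=0$, and the resulting $g$ and $f$ are smooth across the singular orbit. At any fixed $r$ in the interval of existence, $a,b,f$ and their first derivatives depend continuously on the parameters.
\end{lem}

Local existence is known in much greater generality \cite{Buz11}. We prove the lemma in Appendix~\ref{sec:local}. From now on, $[0,T)$ denotes the maximal interval on which the solution exists with $a,b>0$ for $r>0$. A statement that names no topology applies to both.

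\section{Soliton Identities}\label{sec:id}

Set
\[
u=-f',\qquad A=\frac{a'}{a},\qquad B=\frac{b'}{b},\qquad\xi=A+2B+u,\qquad W=ab^2e^{-f}.
\]
Then $W(0)=0$ and $W'=\xi W$, so $(Wy)'=W(y'+\xi y)$ for any function $y$. Equations \eqref{eq:a} and \eqref{eq:b} become
\begin{equation}\label{eq:AB}
A'+\xi A=1,\qquad B'+\xi B=1+b^{-2},
\end{equation}
and \eqref{eq:f} becomes
\begin{equation}\label{eq:xi}
\xi'=1-A^2-2B^2.
\end{equation}
We need two standard forms of Hamilton's conservation law \cite{Ham95}; compare \cite[Section 1]{NW24}.

\begin{lem}\label{lem:cons}
On $(0,T)$ we have
\begin{align}
u'+\xi u&=c-2f,\label{eq:cons1}\\
\xi^2-A^2-2B^2-2b^{-2}-2&=c-2f.\label{eq:cons2}
\end{align}
\end{lem}

\begin{proof}
Let $G$ be the left side of \eqref{eq:cons2}, and let $N=\xi'-1+A^2+2B^2$. Using only \eqref{eq:AB} and $u=\xi-A-2B$, we find
\begin{equation}\label{eq:GN}
u'+\xi u=G+N,\qquad G'=2u+2\xi N.
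\end{equation}
By \eqref{eq:xi}, $N=0$. Hence $u'+\xi u=G$, and $G+2f$ is constant. As $r\to0$, the quantity $u'+\xi u$ tends to $3u'(0)$ on $S^1\times\R^3$ and to $2u'(0)$ on $S^2\times\R^2$. So the constant is $c$.
\end{proof}

\section{Monotonicity Properties}\label{sec:mon}

We begin with the signs of the first derivatives, which are well known.

\begin{lem}\label{lem:signs}
The functions $a'$, $b'$ and $u$ are positive on $(0,T)$.
\end{lem}

\begin{proof}
The functions $WA=a'b^2e^{-f}$ and $WB=abb'e^{-f}$ are non-negative at $r=0$, and they are strictly increasing by \eqref{eq:AB}. Since $u'(0)>0$, we have $u>0$ for small $r>0$. Up to a first positive zero of $u$ we would have $f\leqslant0$, and so $(Wu)'=W(c-2f)>0$. Hence there is no such zero.
\end{proof}

In particular $f\leqslant0$, so we can define smooth positive functions on $[0,T)$ by
\[
\rho=\sqrt{c-2f},\qquad\beta=\sqrt{1+b^2}.
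\]
Note that $\rho\rho'=u$. The rest of the paper is built on the next lemma.

\begin{lem}\label{lem:sturm}
Let $w=a$ or $w=\beta$. On $(0,T)$ we have
\begin{equation}\label{eq:sturm}
\frac{\rho'}{\rho}<\frac{w'}{w}<\frac{u'}{u}.
\end{equation}
Thus $w/\rho$ is strictly increasing and $w/u$ is strictly decreasing.
\end{lem}

\begin{proof}
Let $Ly=y''+\xi y'$, which is the drift Laplacian on functions of $r$. We claim that
\begin{equation}\label{eq:four}
\begin{aligned}
\frac{L\rho}{\rho}&=1-\Big(\frac{\rho'}{\rho}\Big)^2,&\qquad\frac{La}{a}&=1+A^2,\\
\frac{L\beta}{\beta}&=1+(1-\beta^{-4})B^2,&\frac{Lu}{u}&=1+A^2+2B^2.
\end{aligned}
\end{equation}
For $\rho$, substitute $u=\rho\rho'$ in \eqref{eq:cons1}. For $u$, differentiate \eqref{eq:cons1} to get $Lu=(2-\xi')u$, and use \eqref{eq:xi}. Equations \eqref{eq:AB} give the formula for $a$, and also $bLb=\beta^2+(b')^2$. Therefore
\[
L\beta=\frac{bLb}{\beta}+\frac{(b')^2}{\beta^3}=\beta+\frac{(\beta^2+1)(b')^2}{\beta^3}.
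\]
Since $(b')^2=(\beta^2-1)B^2$, this is the formula for $\beta$.

By \eqref{eq:four} and Lemma~\ref{lem:signs}, we have $L\rho/\rho<Lw/w<Lu/u$. So for $(y,z)=(\rho,w)$ and for $(y,z)=(w,u)$,
\[
\big(W(yz'-zy')\big)'=Wyz\Big(\frac{Lz}{z}-\frac{Ly}{y}\Big)>0.
\]
The function $W(yz'-zy')$ vanishes at $r=0$, because $W$ does and $y,z$ are smooth there. It is therefore positive for $r>0$, which proves \eqref{eq:sturm}.
\end{proof}

\section{Completeness of Solitons}\label{sec:complete}

\begin{thm}\label{thm:complete}
We have $T=\infty$, the metric $g$ is complete, and $u<\rho\leqslant r+\sqrt c$.
\end{thm}

\begin{proof}
By \eqref{eq:sturm}, $u'>0$. Hence \eqref{eq:cons1} gives
\begin{equation}\label{eq:gap}
\rho^2-u^2=u'+(A+2B)u>0.
\end{equation}
Thus $\rho'=u/\rho<1$, and $\rho\leqslant r+\sqrt c$.

Suppose $T<\infty$, and consider the interval $[T/2,T)$. We have just bounded $f$ and $u$ there. The functions $a$ and $b$ increase, and they are bounded because $a/u$ and $\beta/u$ decrease. The positive functions $A$ and $B$ are bounded because $A'\leqslant1$ and $B'\leqslant1+b(T/2)^{-2}$. So the solution extends beyond $T$, a contradiction.

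Finally, $r$ is the distance from the singular orbit and has compact sublevel sets, so $g$ is complete.
\end{proof}

\section{Asymptotics}\label{sec:asym}

We first show that the two comparison functions agree at infinity.

\begin{lem}\label{lem:ratio}
As $r\to\infty$, each of $u/\rho$, $\rho/r$, $u/r$ and $\xi/r$ tends to $1$.
\end{lem}

\begin{proof}
By \eqref{eq:sturm} and \eqref{eq:gap}, $u/\rho$ increases to a limit $\ell\in(0,1]$. By \eqref{eq:sturm} again, $Au<u'$ and $Bu=(1+b^{-2})u\beta'/\beta<(1+b^{-2})u'$. So for $r\geqslant1$, equation \eqref{eq:gap} gives
\[
(\ell^{-2}-1)u^2\leqslant\rho^2-u^2\leqslant\big(4+2b(1)^{-2}\big)u'.
\]
If $\ell<1$, then $(1/u)'$ is bounded above by a negative constant on $[1,\infty)$. This is impossible because $u>0$. Hence $\rho'=u/\rho\to1$, and so $\rho/r\to1$ and $u/r\to1$. The last limit follows from $u<\xi<\rho^2/u$, where the upper bound comes from \eqref{eq:cons1} and $u'>0$.
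\end{proof}

\begin{thm}\label{thm:squeeze}
The limits $a'_\infty=\lim_{r\to\infty}a/r$ and $b'_\infty=\lim_{r\to\infty}b/r$ exist in $(0,\infty)$, and
\begin{equation}\label{eq:squeeze}
a'_\infty=\sup_{r>0}\frac{a}{\rho}=\inf_{r>0}\frac{a}{u},\qquad\qquad
b'_\infty=\sup_{r>0}\frac{\beta}{\rho}=\inf_{r>0}\frac{\beta}{u}.
\end{equation}
\end{thm}

\begin{proof}
Let $w=a$ or $w=\beta$. The positive increasing function $w/\rho$ lies below the decreasing function $w/u$. So both have finite positive limits, and by Lemma~\ref{lem:ratio} both limits equal $\lim w/r$. Since $|\beta-b|\leqslant1$, we also have $\lim b/r=\lim\beta/r$.
\end{proof}

We now check that these numbers are the limits of $a'$ and $b'$, as the notation suggests. The averaging step below is a variant of \cite[Lemma 4.4]{NW24}, which goes back to \cite{DW09}.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Completeness and the bound on $|\nabla f|=u$ are contained in Theorem~\ref{thm:complete}. Since $\xi/r\to1$, we have $Wr^{-k}\to\infty$ for every $k$. L'H\^opital's rule, applied to $Wy/(Wr^{-k})$, shows that
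\begin{equation}\label{eq:hopital}
\lim_{r\to\infty}r^ky=\lim_{r\to\infty}r^{k-1}(y'+\xi y)
\end{equation}
whenever the limit on the right exists. With $k=1$, equations \eqref{eq:AB} give $rA\to1$ and $rB\to1$. Hence $a'=(rA)(a/r)\to a'_\infty$, and likewise $b'\to b'_\infty$. Also $\xi'\to1$ by \eqref{eq:xi}.

Differentiating \eqref{eq:AB} gives $A''+\xi A'=-\xi'A$ and $B''+\xi B'=-(\xi'+2b^{-2})B$. By \eqref{eq:hopital} with $k=2$, both $r^2A'$ and $r^2B'$ tend to $-1$. As $a''/a=A'+A^2$ and $b''/b=B'+B^2$, all the curvatures \eqref{eq:curv} are $O(r^{-2})$.

In the coordinate $s=\lambda r$, the metric $\lambda^2g$ has warping functions $\lambda a(s/\lambda)$ and $\lambda b(s/\lambda)$. As $\lambda\to0$, these converge to $a'_\infty s$ and $b'_\infty s$, uniformly on bounded intervals. So $\lambda^2g\to\gamma$ uniformly on each region $\{\delta\leqslant s\leqslant1/\delta\}$, while $\{s\leqslant\delta\}$ has diameter $O(\delta)$ for small $\lambda$. This gives the Gromov--Hausdorff convergence.
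\end{proof}

\section{Relating Initial Conditions to Asymptotic Cones}\label{sec:cones}

\begin{defn}\label{def:F}
The map $F:(0,\infty)\times(-\infty,0)\to(0,\infty)^2$ sends $(a_0,f_0)$ in the $S^1\times\R^3$ case, and $(b_0,f_0)$ in the $S^2\times\R^2$ case, to $(a'_\infty,b'_\infty)$.
\end{defn}

\begin{thm}\label{thm:cont}
The map $F$ is continuous.
\end{thm}

\begin{proof}
By \eqref{eq:squeeze} and Lemma~\ref{lem:local}, each component of $F$ is both a supremum and an infimum of continuous functions of the parameters. So it is both lower and upper semicontinuous.
\end{proof}

The next three lemmas bound the parameters in terms of the cone.

\begin{lem}\label{lem:tip}
For both topologies, $1+b(0)^2\leqslant c\,(b'_\infty)^2$. On $S^2\times\R^2$ we also have $a'_\infty\leqslant2/c$.
\end{lem}

\begin{proof}
Let $r\to0$ in $\beta/\rho\leqslant b'_\infty$ and in $a'_\infty\leqslant a/u$. We have $\rho(0)=\sqrt c$, and on $S^2\times\R^2$ the ratio $a/u$ tends to $a'(0)/u'(0)=2/c$.
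\end{proof}

It remains to bound $c$ from above on $S^1\times\R^3$, and $b_0$ from below on $S^2\times\R^2$.

\begin{lem}\label{lem:cupper}
On $S^1\times\R^3$ we have $\sqrt c\leqslant4+\sqrt2/b'_\infty$.
\end{lem}

\begin{proof}
The function $W(B-A)$ vanishes at $r=0$, and by \eqref{eq:AB} its derivative is $W/b^2>0$. So $A<B$. Next, \eqref{eq:b} gives
\[
(bb')'=1+b^2-(A+u)bb'\leqslant1+b^2.
\]
Multiplying by $2bb'$ and integrating from $0$ gives $(bb')^2\leqslant b^2+b^4/2$.

Now consider the point where $b=1$, which exists because $b(0)=0$ and $b\to\infty$. There $A+2B<3B\leqslant3\sqrt{3/2}<4$, and $u\leqslant\sqrt2/b'_\infty$ by \eqref{eq:squeeze}. On the other hand, \eqref{eq:cons2} shows that $\sqrt c\leqslant\xi=A+2B+u$.
\end{proof}

\begin{lem}\label{lem:blower}
On $S^2\times\R^2$ we have $a'_\infty\leqslant3b_0\,b'_\infty\sqrt{c+2}$.
\end{lem}

\begin{proof}
Eliminating $a''$ between \eqref{eq:f} and \eqref{eq:a} gives $2b''+bu'=A(2b'+bu)$. Hence
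\[
\Big(\frac{2b'+bu}{a}\Big)'=\frac{b'u}{a}>0.
\]
As $r\to0$, the quotient on the left tends to $2b''(0)+b_0u'(0)$. This exceeds $1/b_0$, because letting $r\to0$ in \eqref{eq:b} gives $2b''(0)=b_0+1/b_0$. Together with \eqref{eq:squeeze}, we obtain
\[
a'_\infty u\leqslant a\leqslant b_0(2b'+bu).
\]
Since $u\to\infty$, there is an $r_1$ with $\int_0^{r_1}u\,dr=1$. Then $\rho(r_1)=\sqrt{c+2}$. Integrate the last inequality over $[0,r_1]$, where $b\leqslant b(r_1)$, and apply \eqref{eq:squeeze} once more:
\[
a'_\infty\leqslant3b_0\,b(r_1)\leqslant3b_0\,\beta(r_1)\leqslant3b_0\,b'_\infty\sqrt{c+2}.\qedhere
\]
\end{proof}

\section{Calculation of Expander Degree}\label{sec:degree}

\begin{thm}\label{thm:proper}
For both topologies, $F$ is proper.
\end{thm}

\begin{proof}
Let $(a'_\infty,b'_\infty)$ range over a compact subset of $(0,\infty)^2$. Since $F$ is continuous, it suffices to show that $c$, and $a_0$ or $b_0$, stay between positive constants.

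On $S^1\times\R^3$, multiplying $a$ by a positive constant preserves \eqref{eq:f}--\eqref{eq:b} and changes only $a_0$ among the boundary values. Therefore
\begin{equation}\label{eq:split}
F(a_0,f_0)=\big(a_0F_0(c),\,F_1(c)\big)
\end{equation}
for continuous positive functions $F_0$ and $F_1$. By Lemmas~\ref{lem:tip} and~\ref{lem:cupper},
\begin{equation}\label{eq:ends}
F_1(c)\to\infty\ \text{ as }c\to0,\qquad F_1(c)\to0\ \text{ as }c\to\infty.
\end{equation}
So $c$ stays between positive constants, and then so does $a_0=a'_\infty/F_0(c)$.

On $S^2\times\R^2$, Lemmas~\ref{lem:tip} and~\ref{lem:blower} give the required bounds directly:
\[
\frac{1}{(b'_\infty)^2}\leqslant c\leqslant\frac{2}{a'_\infty},\qquad\qquad
\frac{a'_\infty}{3b'_\infty\sqrt{c+2}}\leqslant b_0\leqslant b'_\infty\sqrt c.\qedhere
\]
\end{proof}

A proper continuous map between connected oriented surfaces has an integer degree. The degree is invariant under proper homotopies, equals $1$ for an orientation-preserving diffeomorphism, and vanishes if the map is not onto.

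\begin{defn}[{\cite[Definition 9.3]{Raj25}}]
The \textbf{cohomogeneity one expander degrees} $\degs(S^1\times\mathbb{D}^3)$ and $\degs(S^2\times\mathbb{D}^2)$ are the degrees of $F$ for $S^1\times\R^3$ and $S^2\times\R^2$, respectively.
\end{defn}

We orient the domain and target by the coordinates in Definition~\ref{def:F}. Rajan uses $-f_0$ as the second coordinate, which reverses the sign, and his value $1$ is understood up to sign.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
With $F_0$ and $F_1$ as in \eqref{eq:split}, define
\[
H_t(a_0,f_0)=\big(a_0F_0(c)^{1-t},\ F_1(c)^{1-t}c^{-t}\big),\qquad0\leqslant t\leqslant1.
\]
Suppose that $H_t(a_0,f_0)$ stays in a compact set. Its second component lies between $F_1(c)$ and $1/c$. So by \eqref{eq:ends}, $c$ stays between positive constants independent of $t$. The first component then confines $a_0$ in the same way. Hence $H$ is a proper homotopy from $F$ to the map $(a_0,f_0)\mapsto(a_0,-1/(3f_0))$. This map is an orientation-preserving diffeomorphism, so $\deg F=1$.
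\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Lemma~\ref{lem:tip}, every point in the image of $F$ satisfies
\[
a'_\infty\leqslant\frac2c\leqslant\frac{2(b'_\infty)^2}{1+b_0^2}<2(b'_\infty)^2.
\]
So the proper map $F$ omits the point $(2,1)$, and $\deg F=0$.
\end{proof}

\appendix

\section{Existence of Local Solutions}\label{sec:local}

We use the classical contraction argument for a singular point of Briot--Bouquet type. As is usual for cohomogeneity one problems (compare \cite{EW00,Buz11}), the radial equation is set aside and recovered at the end.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By Lemma~\ref{lem:cons}, every smooth solution satisfies \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:cons1}. We solve these three equations first.

\medskip
\noindent\textbf{Step 1: A first-order system.} Let $(p,q,d,m)=(b,a,2,1)$ on $S^1\times\R^3$, and $(p,q,d,m)=(a,b,1,2)$ on $S^2\times\R^2$. Write $p=rx$, $P=p'$, $Q=q'$ and $q_0=q(0)$. The three equations become the following system for $y=(q,f,P,x,Q,u)$:
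\begin{align*}
rq'&=rQ,&rP'&=(d-1)\frac{1-P^2}{x}+r\Big(rx-uP-\frac{mPQ}{q}\Big),\\
rf'&=-ru,&rQ'&=-d\,\frac{PQ}{x}+r\Big(q-uQ+(m-1)\frac{1-Q^2}{q}\Big),\\
rx'&=P-x,&ru'&=-d\,\frac{Pu}{x}+r\Big(c-2f-u^2-\frac{muQ}{q}\Big).
\end{align*}
The initial value is $y_0=(q_0,0,1,1,0,0)$, and the right side vanishes at $(r,y)=(0,y_0)$. Its $y$-derivative $J$ at that point does not depend on the parameters. It has diagonal $(0,0,2-2d,-1,-d,-d)$, and its only other nonzero entry comes from the term $P$ in $rx'$. Since $2-2d\neq-1$, the matrix $J$ is diagonalizable with non-positive eigenvalues. We use the maximum norm in an eigenbasis, so that $\|s^{-J}\|\leqslant1$ for $0<s\leqslant1$.

\medskip
\noindent\textbf{Step 2: Contraction.} For $z=y-y_0$, the system reads $rz'=Jz+\Psi(r,z)$. Here $\Psi$ is holomorphic near the origin of $\mathbb{C}\times\mathbb{C}^6$, and
\[
|\Psi|\leqslant C(|r|+|z|^2),\qquad\|D_z\Psi\|\leqslant C(|r|+|z|)
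\]
there, locally uniformly in $(q_0,c)$. For continuous $z=O(r)$, the system is equivalent to
\[
z(r)=\int_0^1s^{-J}\,\Psi\big(sr,z(sr)\big)\,\frac{ds}{s}.
\]
Fix any $K\geqslant2C$. Consider the holomorphic functions on $\{|r|<\epsilon\}$ with $|z(r)|\leqslant K|r|$, which form a complete metric space under the norm $\sup|z(r)/r|$. The right side of the integral equation has norm at most $C(1+K^2\epsilon)$, and its Lipschitz constant in $z$ is at most $C(1+K)\epsilon$. For small $\epsilon$ it is therefore a contraction of this space.

The fixed point is real for real $r$, and it depends continuously on $(q_0,c)$. The same estimates hold for continuous functions on $[0,\epsilon)$. As $K$ can be arbitrarily large, they give uniqueness among all smooth solutions. For $r>0$ the system is regular, so uniqueness and continuous dependence persist on the whole interval of existence.

\medskip
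\noindent\textbf{Step 3: Smoothness and the radial equation.} The system is invariant under $(r,Q,u)\mapsto(-r,-Q,-u)$. By uniqueness, $q$ and $f$ are even, and $p$ is odd with $p'(0)=1$. These are the conditions for $g$ and $f$ to be smooth across the singular orbit \cite[Chapter 1]{Pet}. The equation for $u$ gives $(d+1)u'(0)=c$, that is, $f''(0)=f_0$.

It remains to verify \eqref{eq:f}. The identities \eqref{eq:GN} used only \eqref{eq:a} and \eqref{eq:b}. Combined with \eqref{eq:cons1}, they give $G+N=c-2f$, and after differentiation $N'+2\xi N=0$. So $W^2N$ is constant. Because $p$ is odd, $N=a''/a+2b''/b-1-f''$ is bounded near $r=0$, where $W$ vanishes. Hence $N\equiv0$, which is \eqref{eq:f}.
\end{proof}

\end{document}
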